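# The sharp range for maximal Fourier restriction to the moment curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all exponents $p,q,r$ for which the $L^r$ maximal function of $\hat f$, restricted to the moment curve, is bounded in $L^q$ by $\|f\|_p$. The estimate holds exactly in Drury's range of $(p,q)$ and for $r\le p'$, endpoint included. We also show that, for an arbitrary measure, an $L^p\to L^q$ restriction estimate with $p<q$ implies the maximal estimate for every $r<p'$. This answers a question of Ramos and gives the Lebesgue point property with no loss in $p$.

## 1. Introduction

Let $\hat f(\xi)=\int_{\mathbb R^d} e^{-2\pi i z\cdot\xi}f(z)\,dz$. For $1\le r<\infty$ let
$$M_rh(\xi)=\sup_{s>0}\Big(\frac1{|B(\xi,s)|}\int_{B(\xi,s)}|h|^r\Big)^{1/r}.$$
A $\sigma$-finite Borel measure $\mu$ on $\mathbb R^d$ *satisfies $R(p,q)$* if $\|\hat f\|_{L^q(\mu)}\le A\|f\|_p$ for all $f\in L^1\cap L^p$. We then write $\mathcal R:L^p\to L^q(\mu)$ for the continuous extension of $f\mapsto\hat f$. We study the stronger inequality
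$$\|M_r\hat f\|_{L^q(\mu)}\le C\|f\|_p\qquad(f\in L^p(\mathbb R^d)).\tag{1}$$

For $d\ge2$ put
$$\gamma(t)=\Big(t,\frac{t^2}2,\dots,\frac{t^d}d\Big),\qquad D=\frac{d(d+1)}2,\qquad p_d=1+\frac1D=\frac{d^2+d+2}{d^2+d}.$$
Let $\mu_\gamma$ be the image under $\gamma$ of Lebesgue measure on $\mathbb R$. Drury [5] proved $R(p,q)$ for $\mu_\gamma$ when $1\le p<p_d$ and $q=p'/D$. The first condition is necessary by [1], and the second by scaling.

### Previous results

Maximal restriction estimates were introduced by Müller, Ricci and Wright [11] for plane curves, and were extended to spheres by Vitturi [16]. The best results on (1) known to me are the following.

* **Moment curve, $d\ge3$.** Jesurum [8] proved (1) in Drury's range for
$$r\le \frac{p'}d\quad\text{if } p\le\frac{d^2+2d}{d^2+2d-2},\qquad r<p'-D+1\quad\text{otherwise}.$$
Following Ramos, he showed that $r\le p'$ is necessary. He left the intermediate range open.
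* **Circle and spheres.** Ramos [14] proved (1) on the circle for $p<4/3$, $q\le p'/3$ and $r\le2$. He asked whether this holds for $2<r\le4$ [14, Question 1]. He also obtained results for higher-dimensional spheres with $p\le4/3$ [13, 14]. Fraccaroli [6] treated $r=1$ for all convex plane curves.
* **General measures.** Kovač [9] showed that $R(p,q)$ with $p<q$ implies the same bound for maximal averages of $\hat f$ with the absolute value *outside* the integral. With the absolute value inside, he obtained (1) for $r\le2$ at the weaker pair $(2p/(p+1),2q)$. The same loss occurs in the Lebesgue point theorem of Bulj and Kovač [3].

### New results

**Theorem 1.** *Let $d\ge2$, $1\le p\le2$, $1\le q\le\infty$ and $1\le r<\infty$. Then (1) holds for $\mu_\gamma$ if and only if*
$$p<\frac{d^2+d+2}{d^2+d},\qquad q=\frac{2p'}{d(d+1)},\qquad r\le p'.$$

Thus $M_r$ is bounded throughout Drury's range exactly when $r\le(d^2+d+2)/2$. This was previously known for $r\le2$.

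**Theorem 2.** *Let $\mu$ satisfy $R(p_1,q_1)$, where $1<p_1<2$ and $p_1<q_1<\infty$.*

*(a) Inequality (1) holds at $(p_1,q_1)$ for every $r<p_1'$. For such $r$ and every $f\in L^{p_1}$,*
$$\lim_{s\to0}\frac1{|B(\xi,s)|}\int_{B(\xi,s)}|\hat f(y)-\mathcal Rf(\xi)|^r\,dy=0\quad\text{for $\mu$-a.e. }\xi.\tag{2}$$

*(b) If $1<p<p_1$ and $p'/q=p_1'/q_1$, then $\|M_{p'}\hat f\|_{L^{q,\infty}(\mu)}\lesssim|E|^{1/p}$ whenever $|f|\le 1_E$ and $|E|<\infty$.*

The strong estimate at $r=p'$ is false for general measures. Lebesgue measure satisfies $R(p,p')$, but $M_1(|\hat f|^{p'})$ is not integrable unless $f=0$. The endpoint in Theorem 1 therefore needs geometric input. Our argument for it also applies to spheres.

**Theorem 3.** *Let $d\ge2$ and $1<p_1<\frac{2d}{d+1}$. Suppose surface measure on $S^{d-1}$ satisfies $R(p_1,\frac{d-1}{d+1}p_1')$. Then for $1\le p<p_1$ and $1\le q\le\frac{d-1}{d+1}p'$, inequality (1) holds on $S^{d-1}$ if and only if $r\le p'$.*

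On the circle the hypothesis holds for every $1<p_1<4/3$. So Ramos's question has a positive answer, and the range $r\le p'$ is sharp for each $p<4/3$.

### Method

We bound an $L^r$ average of $\hat f$ at radius $s$ by an $\ell^{r'}$ sum over spatial cubes of side about $1/s$. Cubes that carry comparable mass form chains, and each chain is handled by the Christ–Kiselev lemma. For $r<p'$ the sum over chains is a geometric series. For $r=p'$ we show that only mass concentrated on dual Knapp boxes matters. These boxes are eccentric, and this prevents the same mass from contributing at many scales.

The use of the Christ–Kiselev lemma in this subject is due to Kovač [9]. Our grouping by mass is related to the variational form of that lemma in [12]. The greedy extraction of boxes in Section 3 is modelled on arguments for refined restriction inequalities, as in [10].

Implicit constants depend only on $d$, $\mu$ and the exponents. The letter $c$ denotes a positive constant of the same kind, which may change between occurrences.

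## 2. Chains of cubes and the range $r<p'$

If $f_n\to f$ in $L^p$, $p\le 2$, then $\hat f_n\to\hat f$ in $L^{p'}$. Hence $M_r\hat f\le\liminf M_r\hat f_n$ everywhere when $r\le p'$. By Fatou's lemma it suffices to prove our estimates for bounded, compactly supported $f$. Translating $f$ does not change $|\hat f|$, so we assume that $f$ vanishes outside $Q_0=[0,2^{n_0})^d$.

Let $\mathcal D$ be the family of dyadic subcubes of $Q_0$. For $R\in\mathcal D$ with lower corner $c_R$ and side $\ell_R$, and for $\alpha\in\mathbb N_0^d$, set
$$m_R^\alpha(z)=\Big(\frac{z-c_R}{\ell_R}\Big)^\alpha1_R(z).$$

Let $\omega$ be a measure on $Q_0$ with bounded density, the density being positive wherever $f\neq0$. For $j\in\mathbb Z$ define
$$\mathcal D_j=\{R\in\mathcal D:2^{j-1}<\omega(R)\le2^j\}.$$
Let $\mathcal Q_j$ consist of the maximal cubes in $\mathcal D_j$. These are disjoint, so
$$\#\mathcal Q_j\le2^{1-j}\omega(Q_0).\tag{3}$$

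For $Q\in\mathcal Q_j$ let $\mathcal C(Q)=\{R\in\mathcal D_j:R\subset Q\}$. Two disjoint members of $\mathcal C(Q)$ would force $\omega(Q)>2^j$. So $\mathcal C(Q)$ is a chain under inclusion, and it is finite because $\omega$ has bounded density. Every $R\in\mathcal D$ with $\omega(R)>0$ lies in exactly one chain. Define the sublinear operator
$$H_Qg(\xi)=\sup_\alpha\,2^{-|\alpha|}\max_{R\in\mathcal C(Q)}\big|\widehat{m_R^\alpha g}(\xi)\big|.$$

**Lemma 4.** *For $2\le r<\infty$ and every $\xi$,*
$$\big(M_r\hat f(\xi)\big)^{r'}\lesssim\sum_j\sum_{Q\in\mathcal Q_j}\big(H_Qf(\xi)\big)^{r'}.$$

*Proof.* Fix $s>0$. Let $\ell$ be the largest power of $2$ with $\ell\le\min(2^{n_0},1/(2s))$. Taylor expansion on each cube of side $\ell$ gives
$$\hat f(\xi+y)=\sum_\alpha\frac{(-2\pi i\ell y)^\alpha}{\alpha!}\,T_\alpha(y),\qquad T_\alpha(y)=\sum_{\ell_R=\ell}e^{-2\pi ic_R\cdot y}\,\widehat{m_R^\alpha f}(\xi).$$
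For $|y|<s$, the coefficient of $T_\alpha$ has modulus at most $\pi^{|\alpha|}/\alpha!$. Moreover,
$$\Big(\frac1{|B(0,s)|}\int_{B(0,s)}|T_\alpha|^r\Big)^{1/r}\lesssim\Big(\sum_{\ell_R=\ell}\big|\widehat{m_R^\alpha f}(\xi)\big|^{r'}\Big)^{1/r'}.\tag{4}$$
Indeed, if $\ell=2^{n_0}$ then $T_\alpha$ has one term. Otherwise $1/(4s)<\ell\le1/(2s)$. Then $B(0,s)$ occupies a fixed proportion of the period cube $[-\frac1{2\ell},\frac1{2\ell}]^d$, and (4) is the Hausdorff–Young inequality for Fourier series.

Cubes with $\omega(R)=0$ contribute nothing, and each chain contains at most one cube of side $\ell$. So the right side of (4) is at most $2^{|\alpha|}\big(\sum_{j}\sum_{Q\in\mathcal Q_j}H_Qf(\xi)^{r'}\big)^{1/r'}$. Now sum in $\alpha$, using $\sum_\alpha(2\pi)^{|\alpha|}/\alpha!=e^{2\pi d}$. ∎

We use the Christ–Kiselev lemma [4] in the following form. If $T:L^p\to L^q$ is linear and bounded, $1\le p<q$, and $Y_1\subset Y_2\subset\cdots$ are measurable, then
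$$\big\|\sup_k|T(g1_{Y_k})|\big\|_q\le C_{p,q}\|T\|\,\|g\|_p.$$

**Lemma 5.** *Let $1\le p<q<\infty$ and $X\subset Q_0$. Suppose $\|\hat g\|_{L^q(\mu)}\le A\|g\|_p$ for all $g\in L^p(X)$. Then for all such $g$ and all $Q\in\bigcup_j\mathcal Q_j$,*
$$\|H_Qg\|_{L^q(\mu)}\le C_{d,p,q}\,A\,\|g1_Q\|_p.$$

*Proof.* Write the chain as $R_1\subsetneq\dots\subsetneq R_n=Q$ and fix $z_0\in R_1$. For fixed $\alpha$ write
$$m_{R_k}^\alpha=m_{R_k}^\alpha(z_0)1_{R_k}+e_k.$$
Then $|m_{R_k}^\alpha(z_0)|\le1$ and
$$|e_k(z)|\le|\alpha|\,\frac{|z-z_0|_\infty}{\ell_{R_k}}\,1_{R_k}(z).$$
The sides $\ell_{R_k}$ are distinct powers of $2$, and $\ell_{R_k}\ge|z-z_0|_\infty$ when $z\in R_k$. Hence $\sum_k|e_k|\le2|\alpha|1_Q$. Since $p<q$,
$$\big\|\max_k|\widehat{e_kg}|\big\|_{L^q(\mu)}\le A\Big(\sum_k\|e_kg\|_p^p\Big)^{1/p}\le2|\alpha|A\|g1_Q\|_p.$$
The Christ–Kiselev lemma bounds the $L^q(\mu)$ norm of $\max_k|\widehat{1_{R_k}g}|$ by $C_{p,q}A\|g1_Q\|_p$. Multiply both bounds by $2^{-|\alpha|}$ and sum over $\alpha$. ∎

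**Proof of Theorem 2(a).** Write $(p,q)=(p_1,q_1)$. Since $M_r$ increases with $r$, we may assume $p<r'\le\min(2,q)$. Normalize $\|f\|_p=1$ and take $d\omega=|f|^pdz$. Then $\mathcal Q_j$ is empty for $j>0$. Lemma 4, the triangle inequality in $L^{q/r'}(\mu)$, Lemma 5 and (3) give
$$\|M_r\hat f\|_{L^q(\mu)}^{r'}\lesssim\sum_{j\le0}\sum_{Q\in\mathcal Q_j}\|H_Qf\|_{L^q(\mu)}^{r'}\lesssim\sum_{j\le0}2^{-j}2^{jr'/p}\lesssim1.$$

Now let $f\in L^p$ be arbitrary and let $g$ be Schwartz. The $r$-th root of the upper limit in (2) is at most $M_r(\hat f-\hat g)(\xi)+|\mathcal R(f-g)(\xi)|$ for $\mu$-a.e. $\xi$. This function has $L^q(\mu)$ norm $O(\|f-g\|_p)$, which can be made arbitrarily small. This proves (2). ∎

## 3. The endpoint $r=p'$

Throughout this section $\mu,p_1,q_1$ are as in Theorem 2. Put $\kappa=p_1'/q_1$ and $q(p)=p'/\kappa$. Interpolation with $R(1,\infty)$ shows that $R(p,q(p))$ holds for $1\le p\le p_1$. In this range $q(p)>p$.

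### 3.1. Summation over mass levels

Fix $1<p<p_1$ and $q=q(p)$. Let $|f|\le1_E$, where $E\subset Q_0$ and $|E|>0$. From now on the chains are those of $d\omega=1_E\,dz$. Set
$$b_j=\frac1{|E|}\sum_{Q\in\mathcal Q_j}\|H_Qf\|_{L^q(\mu)}^p.$$
The next lemma is a form of Bourgain's interpolation trick. Its first assertion is Theorem 2(b).

**Lemma 6.** *We have $\|M_{p'}\hat f\|_{L^{q,\infty}(\mu)}\lesssim|E|^{1/p}$. For each $1<\lambda<q/p$,*
$$\|M_{p'}\hat f\|_{L^q(\mu)}^q\lesssim|E|^{q/p}\sum_jb_j^\lambda.$$

*Proof.* Let $G_j=\sum_{Q\in\mathcal Q_j}(H_Qf)^p$ and $G=\sum_jG_j$. By Lemma 4, $(M_{p'}\hat f)^p\lesssim G$. We have three bounds:
$$\|G_j\|_{L^{q/p}(\mu)}\le|E|b_j,\qquad\|G_j\|_\infty\lesssim|E|2^{j(p-1)},\qquad\|G_j\|_{L^{q_1/p}(\mu)}\lesssim|E|2^{j(p/p_1-1)}.$$
The first is the triangle inequality. The second follows from (3) and $H_Qf\le|E\cap Q|\le2^j$. The third follows from (3) and Lemma 5 at $(p_1,q_1)$.

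Let $G^*$ be the decreasing rearrangement with respect to $\mu$, and let $G^{**}(\tau)=\tau^{-1}\int_0^\tau G^*$. The map $G\mapsto G^{**}$ is subadditive, and $G^*(\tau)\le G^{**}(\tau)\le\tau^{-1/u}\|G\|_{L^u(\mu)}$ for $1\le u\le\infty$.

Put $\tau_k=2^{-k/\kappa}$. Then $\tau_k^{p/q}=2^{-k(p-1)}$ and $\tau_k^{p/q-p/q_1}=2^{-k(p/p_1-1)}$. Consequently
$$\tau_k^{p/q}G^{**}(\tau_k)\lesssim|E|\sum_j\min\big(b_j,2^{-c|j-k|}\big),\qquad c=\min(p-1,\,1-p/p_1).$$
The right side is $O(|E|)$, which gives the weak bound.

For the strong bound put $\theta=\lambda p/q<1$, and bound the minimum by $b_j^\theta2^{-c(1-\theta)|j-k|}$. Young's inequality on $\mathbb Z$ gives
$$\int G^{q/p}d\mu\lesssim\sum_k\tau_kG^{**}(\tau_k)^{q/p}\lesssim|E|^{q/p}\sum_jb_j^\lambda.\qquad∎$$

### 3.2. A criterion for the strong estimate

Let $J=\mathbb Z$. If $\mu$ is finite, we also allow $J=\mathbb N_0$. For each $j\in J$ let $\mathcal P_j$ be a nonempty, translation-invariant family of parallelepipeds of volume comparable to $2^j$. We call them *planks*. We write $2P$ for the concentric double of $P$. Consider two conditions, with constants uniform in the levels and in the planks.

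**(C) Concentration.** For each $1<p<p_1$ there is $c>0$ with the following property. Let $j\in J$ and $0<\eta\le1$. Suppose $|X|\le2^j$ and $|X\cap P|\le\eta2^j$ for all $P\in\mathcal P_j$. Then
$$\|\hat h\|_{L^{q(p)}(\mu)}\lesssim\eta^c2^{j/p}\quad\text{whenever }|h|\le1_X.$$

**(G) Geometry.** There is $c>0$ such that for each $j'\in J$ and $P'\in\mathcal P_{j'}$ there is a nonempty set $Z\subset\mathbb R$ of at most three points with the following property. If $j\in J$, $j<j'$, $P\in\mathcal P_j$, and $Q$ is a cube with $|Q|\ge2^{j-1}$, then
$$|P\cap P'\cap Q|\lesssim2^{-c\operatorname{dist}(j,Z)}\big(2^j+|Q\cap2P'|\big).$$

**Proposition 7.** *Suppose that $\kappa\ge1$ and that (C) and (G) hold. Then for $1<p<p_1$,*
$$\|M_{p'}\hat f\|_{L^{q(p)}(\mu)}\lesssim\|f\|_p.$$

*Proof.* In Steps 1–3 we assume $|f|\le1_E$ and use the notation of Section 3.1.

**Step 1: decomposition.** Fix $j\in J$ and $Q\in\mathcal Q_j$. Start with $X=E\cap Q$ and carry out stages $i=1,2,\dots$. At stage $i$, as long as some $P\in\mathcal P_j$ has $|X\cap P|>2^{j-i}$, remove $S=X\cap P$ from $X$. Call $S$ an *$i$-piece of $Q$*, with plank $P$.

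There are fewer than $2^i$ such pieces. Let $E_{Q,i}$ be their union. The set left after all stages meets every plank in a null set, so it is null. Thus the sets $E_{Q,i}$ partition $E\cap Q$ up to a null set. By construction,
$$|E_{Q,i}\cap P|\le2^{1-i}2^j\qquad(P\in\mathcal P_j).$$
Put
$$E_{j,i}=\bigcup_{Q\in\mathcal Q_j}E_{Q,i},\qquad b_{j,i}=\frac1{|E|}\sum_{Q\in\mathcal Q_j}\|H_Q(f1_{E_{Q,i}})\|_{L^q(\mu)}^p.$$
We claim that
$$b_{j,i}\lesssim\min\big(|E_{j,i}|/|E|,\ 2^{-ci}\big).\tag{5}$$

The first bound is Lemma 5. For the second, note that the Fourier transform maps $L^p(E_{Q,i})$ to $L^q(\mu)$ with norm $O(1)$. By (C), it maps $L^\infty(E_{Q,i})$ to $L^q(\mu)$ with norm $O(2^{-ci}2^{j/p})$. Fix $u\in(p,q)$. By the Riesz–Thorin theorem, its norm from $L^u(E_{Q,i})$ to $L^q(\mu)$ is $O(2^{-ci}2^{j(1/p-1/u)})$, with a smaller $c$. Lemma 5 at $(u,q)$ then gives
$$\|H_Q(f1_{E_{Q,i}})\|_{L^q(\mu)}\lesssim2^{-ci}2^{j/p}.$$
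Together with (3), this proves (5).

**Step 2: packing.** We claim that for each $i\ge1$,
$$\sum_{j\in J}|E_{j,i}|\lesssim i\,|E|.\tag{6}$$

Let $S'$ be an $i$-piece of $Q'\in\mathcal Q_{j'}$, with plank $P'$, and let $Z$ be given by (G). Let $j\in J$ with $j<j'$. If $Q\in\mathcal Q_j$ meets $Q'$, then $Q\subset Q'$, because $\omega(Q)\le2^j<\omega(Q')$. There are at most $2^{j'-j+1}$ such cubes. They are disjoint, each has volume at least $2^{j-1}$, and each has fewer than $2^i$ $i$-pieces. Therefore (G) gives
$$\begin{aligned}|S'\cap E_{j,i}|&\lesssim2^i2^{-c\operatorname{dist}(j,Z)}\sum_{Q\in\mathcal Q_j,\ Q\subset Q'}\big(2^j+|Q\cap2P'|\big)\\&\lesssim2^i2^{-c\operatorname{dist}(j,Z)}2^{j'}\le4^i2^{-c\operatorname{dist}(j,Z)}|S'|.\end{aligned}$$
Since $Z$ has at most three points,
$$\sum_{j<j'}|S'\cap E_{j,i}|\lesssim|S'|\sum_{j\in\mathbb Z}\min\big(1,4^i2^{-c\operatorname{dist}(j,Z)}\big)\lesssim i\,|S'|.$$
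Summing over the pieces $S'$ that make up $E_{j',i}$, we get
$$\sum_{j<j'}|E_{j',i}\cap E_{j,i}|\lesssim i\,|E_{j',i}|.$$

Let $N=\sum_j1_{E_{j,i}}$, where $j$ runs over any finite subset of $J$. The last estimate gives $\int N^2\lesssim i\int N$. Since $N$ vanishes off $E$, we also have $(\int N)^2\le|E|\int N^2$. Hence $\int N\lesssim i|E|$, which proves (6).

**Step 3: restricted strong type.** Fix $1<\lambda<q/p$. By (5) and (6),
$$\sum_{j\in J}b_{j,i}^\lambda\lesssim i\,2^{-c(\lambda-1)i}.$$
Sublinearity of $H_Q$ and Minkowski's inequality give $b_j^{1/p}\le\sum_ib_{j,i}^{1/p}$. A second use of Minkowski's inequality gives
$$\Big(\sum_{j\in J}b_j^\lambda\Big)^{1/(p\lambda)}\le\sum_{i\ge1}\Big(\sum_{j\in J}b_{j,i}^\lambda\Big)^{1/(p\lambda)}\lesssim1.$$
If $J=\mathbb N_0$, then $\mu$ is finite. In that case $H_Qf\le2^j$ and (3) give $b_j\lesssim2^{j(p-1)}$, which handles $j<0$.

Lemma 6 now gives $\|M_{p'}\hat f\|_{L^q(\mu)}\lesssim|E|^{1/p}$. Splitting a general $f$ according to the sets $\{2^{n-1}<|f|\le2^n\}$, we obtain
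$$\|M_{p'}\hat f\|_{L^{q(p)}(\mu)}\lesssim\|f\|_{L^{p,1}}\qquad(1<p<p_1).\tag{7}$$

**Step 4: interpolation.** Choose $1<p_-<p<p_+<p_1$, and define $\theta$ by $1/p=(1-\theta)/p_-+\theta/p_+$. Put $q=q(p)$ and $q_\pm=q(p_\pm)$. Then $1/q=(1-\theta)/q_-+\theta/q_+$.

Let $B$ be the unit ball with normalized measure. For a Borel function $s:\mathbb R^d\to(0,\infty)$ with finitely many values, define the linear operator
$$Uf(\xi)(y)=\hat f(\xi+s(\xi)y),\qquad y\in B.$$
By (7), $U$ maps $L^{p_\pm,1}$ to $L^{q_\pm}(\mu;L^{p_\pm'}(B))$, uniformly in $s$.

The Lions–Peetre formula [15, Theorem 1.18.4] states that, for a Banach couple $(A_-,A_+)$ and exponents $q_\pm\in[1,\infty)$ related to $q$ as above,
$$\big(L^{q_-}(\mu;A_-),L^{q_+}(\mu;A_+)\big)_{\theta,q}=L^q\big(\mu;(A_-,A_+)_{\theta,q}\big).$$
Real interpolation therefore gives
$$U:L^{p,q}(\mathbb R^d)\to L^q\big(\mu;L^{p',q}(B)\big).$$
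Since $p<q\le p'$, we have $L^p\subset L^{p,q}$ and $L^{p',q}\subset L^{p'}$. Thus $U$ maps $L^p$ to $L^q(\mu;L^{p'}(B))$, uniformly in $s$.

Given $f$, choose $s(\xi)$ to maximize the $L^{p'}$ average among finitely many rational radii. Exhausting the positive rationals and using monotone convergence finishes the proof. ∎

Condition (G) will be verified with the following lemma.

**Lemma 8.** *Let $P$ be a convex set contained in a slab of width $w$. Let $P'$ be a parallelepiped that contains a concentric ball of radius $w'$. Then for every cube $Q$,*
$$|P\cap P'\cap Q|\lesssim\Big(\frac w{\ell_Q}+\frac w{w'}\Big)|Q\cap2P'|.$$

*Proof.* Let $K=P\cap P'\cap Q$, and suppose $z_0\in K$. Put $\rho=\min(\ell_Q,w'/\sqrt d)$ and
$$Q^\circ=z_0+\frac{\rho}{\ell_Q}(Q-z_0).$$
Both $K$ and $Q^\circ$ lie in the convex set $Q\cap2P'$, so $\frac12(K+Q^\circ)$ does too.

The cube $Q^\circ$ contains an open segment of length $\rho$ normal to the slab. This segment contains $\lceil\rho/w\rceil$ points spaced $w$ apart. The corresponding translates of $K$ overlap only in null sets. Hence
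$$(\rho/w)|K|\le|K+Q^\circ|\le2^d|Q\cap2P'|.\qquad∎$$

## 4. The moment curve

Take $\mu=\mu_\gamma$, any $p_1\in(1,p_d)$, $\kappa=D$ and $J=\mathbb Z$. Define
$$P_{t,\delta}=\{z:|z\cdot\gamma^{(k)}(t)|\le\delta^{-k}\text{ for }1\le k\le d\}.$$
The matrix with columns $\gamma^{(k)}(t)$ is triangular with diagonal entries $(k-1)!$. Hence $|P_{t,\delta}|=C_d\,\delta^{-D}$. Let $\mathcal P_j$ consist of all translates of the sets $P_{t,\delta}$ with $t\in\mathbb R$ and $\delta=2^{-j/D}$.

**Lemma 9.** *Condition (C) holds.*

The proof uses the Vandermonde change of variables, as in [5]. Related concentration results appear in [2].

*Proof.* The substitution $z\mapsto(\delta z_1,\dots,\delta^dz_d)$ maps $P_{\delta t,\delta}$ onto $P_{t,1}$. Since $q=p'/D$, it reduces the claim to $j=0$.

So let $|h|\le1_X$, $|X|\le1$, and $|X\cap P|\le\eta$ for all $P\in\mathcal P_0$. Put $F(t)=\hat h(\gamma(t))$. As $p$ runs over $[1,p_d)$, the exponent $p'/D$ runs over $(p_d,\infty]$. Drury's theorem therefore gives
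$$\|F\|_{L^u(\mathbb R)}\lesssim_u1\qquad(p_d<u\le\infty).\tag{8}$$
Note that $p_d<2$. By (8) and Hölder's inequality, it suffices to prove $\|F\|_3\lesssim\eta^c$.

*A local estimate.* Let $I=[t_0,t_0+1]$ and $K(z)=\int_Ie^{-2\pi iz\cdot\gamma(t)}dt$. Then $|K|\le1$. Van der Corput's estimate for polynomial phases gives
$$|K(z)|\lesssim\big(\max_{1\le k\le d}|z\cdot\gamma^{(k)}(t_0)|\big)^{-1/d}.$$
So for $N\ge1$ we have $|K|\lesssim N^{-1/d}$ outside $NP_{t_0,1}$. That set is covered by $O(N^d)$ planks of $\mathcal P_0$. Hence
$$\int_I|F|^2\le\iint_{X\times X}|K(z-z')|\,dz\,dz'\lesssim N^d\eta+N^{-1/d}.$$
Optimizing in $N$ gives, for every unit interval $I$,
$$\int_I|F|^2\lesssim\varepsilon:=\eta^{1/(d^2+1)}.\tag{9}$$

*The global estimate.* Let $g=\overline F|F|$ and $\mathcal Eg(z)=\int g(t)e^{-2\pi iz\cdot\gamma(t)}dt$. By (8), $\|g\|_1+\|g\|_2\lesssim1$. Since $\|F\|_3^3=\int h\,\mathcal Eg$ and $|X|\le1$,
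$$\|F\|_3^{3d}\le\int_X|\mathcal Eg|^d.$$
Expand $(\mathcal Eg)^d$ as an integral over $(t_1,\dots,t_d)\in\mathbb R^d$. For a new parameter $N\ge1$, split it as $V_1+V_2$, where $V_1$ is the part on which $\min_{a\ne b}|t_a-t_b|\le N$. By (9), $\|V_1\|_\infty\lesssim N\varepsilon$.

By symmetry, $V_2$ is $d!$ times the integral over the separated points with $t_1<\dots<t_d$. On this set the map $(t_1,\dots,t_d)\mapsto\sum_a\gamma(t_a)$ is injective, by Newton's identities. Its Jacobian is $\prod_{a<b}(t_b-t_a)\ge N$. Changing variables and applying Plancherel's theorem gives $\|V_2\|_2^2\lesssim N^{-1}\|g\|_2^{2d}$.

Thus $\|F\|_3^{3d}\lesssim N\varepsilon+N^{-1/2}$. Take $N=\varepsilon^{-2/3}$. ∎

**Lemma 10.** *Condition (G) holds.*

*Proof.* Let $P$ and $P'$ be translates of $P_{t,\delta}$ and $P_{t',\delta'}$, where $\delta=2^{-j/D}>\delta'=2^{-j'/D}$. Put
$$T=1+|t|+\delta,\qquad L=\delta T^{d-1},$$
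and define $T'$ and $L'$ in the same way from $t'$ and $\delta'$.

Since $|\gamma^{(k)}(t)|\approx(1+|t|)^{d-k}$, we have $\max_k\delta^k|\gamma^{(k)}(t)|\approx L$. So $P$ lies in a slab of width $O(1/L)$, and $P'$ contains a concentric ball of radius $\gtrsim1/L'$. Lemma 8 gives
$$|P\cap P'\cap Q|\lesssim\Big(\frac1{L\ell_Q}+\frac{L'}L\Big)|Q\cap2P'|.\tag{10}$$
We have $L\ge\max(\delta,\delta^d)$ and $\ell_Q\gtrsim2^{j/d}=\delta^{-(d+1)/2}$. Hence
$$\frac1{L\ell_Q}\lesssim\min(\delta,\delta^{-1})^{(d-1)/2}\le2^{-|j|/(2D)}.\tag{11}$$

Put $a=L'/\delta^d$. Then $a=2^{d(j-j^*)/D}$ for a real number $j^*$ that depends only on $P'$. There are three cases.

*Case 1: $T'\le2T$.* Then $L'/L\lesssim\delta'/\delta=2^{-(j'-j)/D}$.

*Case 2: $a\le1$.* Then $L'/L\le a=2^{-d|j-j^*|/D}$.

*Case 3: $T'>2T$ and $a>1$.* Here we do not use (10). We have $|t-t'|\ge T'-T\ge T'/2$. Choose $v\in\mathbb R^d$ so that
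$$v\cdot\gamma'(x)=\frac{\delta^{-d}(x-t)^{d-1}}{(d-1)!}\quad\text{for all }x\in\mathbb R.$$
Then $v\cdot\gamma^{(k)}(t)=0$ for $k<d$, and $v\cdot\gamma^{(d)}(t)=\delta^{-d}$. So $P$ is a disjoint union of segments $\{z+\lambda v:|\lambda|\le1\}$.

On $P'$ the function $z\mapsto\delta'z\cdot\gamma'(t')$ takes values in an interval of length $2$. On the other hand,
$$\delta'|v\cdot\gamma'(t')|\gtrsim\delta'(T')^{d-1}\delta^{-d}=a.$$
Thus $P'$ contains a proportion $O(1/a)$ of each segment. By Fubini's theorem,
$$|P\cap P'|\lesssim|P|/a\approx2^{-d|j-j^*|/D}\,2^j.$$

Together with (10) and (11), the three cases give (G) with $Z=\{0,j',j^*\}$ and $c=1/(2D)$. ∎

**Proof of Theorem 1.** The case $p=1$, $q=\infty$ is trivial. For $1<p<p_d$, choose $p_1\in(p,p_d)$. Proposition 7 and Lemmas 9 and 10 give (1) with $q=p'/D$ and $r=p'$. Smaller $r$ follow from Hölder's inequality.

Conversely, $M_r\hat f\ge|\hat f|$ when $\hat f$ is continuous. So (1) implies $R(p,q)$, which forces Drury's conditions.

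The necessity of $r\le p'$ is the example of [14, 8], and it applies to every nonzero measure. Take $\hat f(\xi)=\phi(\xi/\epsilon)$, where $\phi$ is a nonzero bump function. Then $\|f\|_p\approx\epsilon^{d/p'}$, while $M_r\hat f\gtrsim\epsilon^{d/r}$ on any fixed bounded set. Letting $\epsilon\to0$ gives $r\le p'$. ∎

The density argument of Section 2 now gives (2) on the moment curve with $r=p'$, for all $1<p<p_d$.

## 5. Spheres

**Proof of Theorem 3.** Necessity was just shown. Let $\sigma$ be surface measure and let $\kappa=\frac{d+1}{d-1}$, so that $q_1=p_1'/\kappa>p_1$. Since $\sigma$ is finite, it suffices to treat $1<p<p_1$ and $q=p'/\kappa$.

We apply Proposition 7 with $J=\mathbb N_0$. Put $\delta=2^{-j/(d+1)}$. Let $\mathcal P_j$ consist of all rectangular boxes of dimensions $\delta^{-1}\times\dots\times\delta^{-1}\times\delta^{-2}$.

If $|Q|\ge2^{j-1}$, then $\ell_Q\gtrsim\delta^{-(d+1)/d}$. The factor in Lemma 8 is then $O(\delta^{1/d}+\delta'/\delta)$, where $\delta'=2^{-j'/(d+1)}$. This proves (G) with $Z=\{0,j'\}$.

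For (C) we use the refined Stein–Tomas inequality of Frank, Lieb and Sabin [7, Proposition 5.1]. We need only the following consequence, obtained by bounding the sup norm of a Fourier transform by an $L^1$ norm. There is $\theta\in(0,1)$ such that
$$\|\widehat{g\sigma}\|_{L^{2\kappa}(\mathbb R^d)}\lesssim\Big(\sup_{\text{caps }\Omega}\sigma(\Omega)^{-1/2}\int_\Omega|g|\,d\sigma\Big)^\theta\|g\|_{L^2(\sigma)}^{1-\theta}.\tag{12}$$

Let $X$, $h$ and $\eta$ be as in (C). Put $F=2^{-j}\hat h$ and $v=\delta^{d-1}=2^{-j/\kappa}$. Then $|F|\le1$. The hypothesis and the Stein–Tomas theorem give
$$\int|F|^u\,d\sigma\lesssim v\qquad(u\ge\min(q_1,2)).\tag{13}$$
Condition (C) asks for $\int|F|^qd\sigma\lesssim\eta^cv$ when $q>q_1$. By (13) and Hölder's inequality, it suffices to prove $\int|F|^3d\sigma\lesssim\eta^cv$.

Let $\psi\ge0$ be a smooth bump adapted to a cap of radius $\delta$ and equal to $1$ on it. In coordinates where the cap is centred at $e_d$, parabolic rescaling and stationary phase give the standard bound
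$$|\widehat{\psi\sigma}(z)|\lesssim v\,\big(1+\delta|(z_1,\dots,z_{d-1})|+\delta^2|z_d|\big)^{-(d-1)/2}.$$
As in the proof of (9), it follows that $\int\psi|F|^2d\sigma\lesssim v\,(N^d\eta+N^{-(d-1)/2})$ for every $N\ge1$. So the integral of $|F|^2$ over any $\delta$-cap is $O(\varepsilon v)$, where $\varepsilon=\eta^c$.

Put $g=\overline F|F|$. A cap $\Omega$ of measure $mv$ is covered by $O(1+m)$ caps of radius $\delta$. Using also $|g|\le1$ and (13), we get
$$\int_\Omega|g|\,d\sigma\lesssim v\min\{m,\,1,\,\varepsilon(1+m)\}\lesssim v\,(\varepsilon m)^{1/2}.$$
The supremum in (12) is therefore $O((\varepsilon v)^{1/2})$. Also $\|g\|_{L^2(\sigma)}\lesssim v^{1/2}$ by (13). Hence
$$\int|F|^3d\sigma=2^{-j}\int h\,\widehat{g\sigma}\le v^{1/2}\|\widehat{g\sigma}\|_{2\kappa}\lesssim\varepsilon^{\theta/2}v.$$
This proves (C), and Proposition 7 completes the proof. ∎
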